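\documentclass[12pt]{amsart}
\usepackage{url,cite,hyperref,amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\qd}{qd}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\title{The modulus of quasidiagonality of free group generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eckhardt proved that the Pimsner-Popa-Voiculescu modulus of quasidiagonality of two free group generators in the left regular representation satisfies $\qd(\{\lambda_a,\lambda_b\})\in[1/2,\sqrt3/2]$. We replace his case analysis by a single pointwise identity, which also gives the exact value $\qd(\{\lambda_a,\lambda_b\})=1/2$. For $d$ free generators the same proof gives the value $1-1/d$.
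\end{abstract}

\maketitle

\section{Introduction}

The modulus of quasidiagonality $\qd(\Omega)$, due to Pimsner, Popa and Voiculescu \cite{Pimsner79}, records how nearly a finite set of operators $\Omega$ can commute with large finite rank projections (see Definition \ref{def:qd}). By a theorem of Rosenberg \cite{Hadwin87}, it is positive for the generators of a non-amenable group in the left regular representation $\lambda$. The first example one would like to compute is the free group $\F_2$ on generators $a$ and $b$.

Carri\'on, Dadarlat and Eckhardt showed in \cite[Theorems 2.4 and 2.5]{Carrion13} that the infimum of $\max\{\|[\lambda_a,P]\|,\|[\lambda_b,P]\|\}$ over all non-zero finite rank projections $P$ is $1/2$. This bounds the modulus only from below, since an upper bound requires projections that tend to the identity. Such projections were found by Eckhardt, who proved in \cite[Theorem 2.10]{Eckhardt16} that
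\begin{equation}\label{eq:eckhardt}
\qd(\{\lambda_a,\lambda_b\})\in[1/2,\sqrt3/2].
\end{equation}
He begins with projections that almost commute with $\lambda_a$ and conjugates them by a square root of the unitary that swaps $a$ and $b$. The commutators are then estimated in eight cases, using four tables of inner products. We know of no other proof of \eqref{eq:eckhardt}, and of no improvement.

With different projections the estimate takes a few lines and is sharp. We prove in Theorem \ref{thm:main} that the free generators $a_1,\dots,a_d$ of $\F_d$ satisfy
\begin{equation*}
\qd(\{\lambda_{a_1},\dots,\lambda_{a_d}\})=1-\frac1d.
\end{equation*}
In particular $\qd(\{\lambda_a,\lambda_b\})=1/2$, which implies \eqref{eq:eckhardt}.

Our projections are obtained by cutting the function $r^{|x|}$ along the cosets of a finite index subgroup. The idea of cutting a weight along cosets comes from Orfanos \cite{Orfanos}, who used weights built from F\o lner sets to exhibit the quasidiagonality of $\lambda$ for amenable residually finite groups. The functions $r^{|x|}$ are familiar from Haagerup's work \cite{Haagerup79}, although we do not need their positive definiteness, and a radial vector already gives the rank one projections of \cite[Theorem 2.5]{Carrion13}. What we add is the observation that, for this weight, the cutting can be controlled pointwise and without amenability. The lower bound is the argument of \cite[Theorem 2.4]{Carrion13}, written out for $d$ generators.

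Section \ref{sec:main} contains the whole proof and depends on none of the results cited above. The statement of \cite[Theorem 2.10]{Eckhardt16} also includes the bound $\sqrt3/2+N^{-1/9}$ for the particular projections used there. We do not need that bound, but in order to recover the entire statement we give it a short proof in the Appendix.

\section{Modulus of quasidiagonality for free group generators}\label{sec:main}

We begin with the definition, taken from \cite[Section 5]{Pimsner79}.

\begin{definition}\label{def:qd}
Let $H$ be a Hilbert space and $\Omega\subseteq B(H)$ a finite set. The \textbf{modulus of quasidiagonality} of $\Omega$ is
\begin{equation*}
\qd(\Omega)=\liminf_{P}\,\max_{T\in\Omega}\|[T,P]\|=\sup_{E}\,\inf_{P\geq E}\,\max_{T\in\Omega}\|[T,P]\|,
\end{equation*}
where $E$ and $P$ run over the finite rank projections on $H$.
\end{definition}

We use two standard facts. First, if $u$ is a unitary and $P$ is a projection, then $[u,P]=(1-P)uP-Pu(1-P)$, and so
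\begin{equation}\label{eq:corners}
\|[u,P]\|=\max\{\|(1-P)uP\|,\|(1-P)u^{-1}P\|\}.
\end{equation}
Second, the modulus may be bounded above using sequences.

\begin{lemma}\label{lem:sequence}
If finite rank projections $P_n$ tend strongly to $1$, then
\begin{equation*}
\qd(\Omega)\leq\liminf_{n\to\infty}\,\max_{T\in\Omega}\|[T,P_n]\|.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a finite rank projection $E$, and let $E_n\leq P_n$ be the projection onto $P_nEH$. The images under $P_n$ of an orthonormal basis of $EH$ converge to that basis, so $\|E_n-E\|\to0$ by the Gram-Schmidt process. Since $(P_n-E_n)E=0$, the operator $P_n-E_n+E$ is a finite rank projection dominating $E$. Its distance from $P_n$ tends to $0$.
\end{proof}

For the rest of the section fix $d\geq2$ and free generators $a_1,\dots,a_d$ of $\F_d$. Write $e$ for the identity, $|x|$ for the length of the reduced word $x$, and $B_m=\{x:|x|\leq m\}$. For any function $h$ on $\F_d$ put $(\lambda_sh)(x)=h(s^{-1}x)$. The standard basis vectors of $\ell^2\F_d$ are denoted by $\delta_x$.

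\subsection{The lower bound}
Here we follow \cite[Theorem 2.4]{Carrion13}.

\begin{proposition}\label{prop:lower}
Every non-zero finite rank projection $P$ on $\ell^2\F_d$ satisfies $\max_i\|[\lambda_{a_i},P]\|\geq1-1/d$.
\end{proposition}

\begin{proof}
Let $\ve$ be this maximum and $k$ the rank of $P$. Define a probability measure on $\F_d$ by $\mu(X)=\frac1k\sum_{x\in X}\la P\delta_x,\delta_x\ra$. For $s=a_i$, the self-adjoint operator $D=\lambda_s^*P\lambda_s-P$ has trace $0$, rank at most $2k$ and norm at most $\ve$. Its positive part therefore satisfies $\Tr(D_+)=\frac12\Tr|D|\leq k\ve$. Hence for every $X\subseteq\F_d$,
\begin{equation*}
\mu(sX)-\mu(X)=\frac1k\sum_{x\in X}\la D\delta_x,\delta_x\ra\leq\ve.
\end{equation*}
Let $W_t$ be the set of reduced words with first letter $t$. Taking $X=W_{s^{-1}}$, for which $sX=\F_d\setminus W_s$, we get $1-\mu(W_s)-\mu(W_{s^{-1}})\leq\ve$. The $2d$ sets $W_t$ are disjoint, so summing over $s=a_1,\dots,a_d$ gives $d-1\leq d\ve$.
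\end{proof}

\subsection{Setup}
The idea for the upper bound is as follows. The functions that are constant on the left cosets of a finite index subgroup form a finite dimensional space that is invariant under left translation. To bring this space into $\ell^2\F_d$ we multiply it by a decaying weight. The only loss of invariance comes from the ratio of the weights at neighboring points, and this ratio does not depend on the subgroup.

Free groups are residually finite, so we may fix finite index subgroups
\begin{equation*}
L_1\supseteq L_2\supseteq\cdots\quad\text{of }\F_d\text{ with}\quad\bigcap_nL_n=\{e\}.
\end{equation*}
(The classical construction is to extend each partially defined map $x\mapsto a_ix$ of $B_m$ to a permutation of $B_m$. In the resulting action of $\F_d$, each $x\in B_m$ sends $e$ to $x$. Let $L_n$ be the intersection of the kernels of these actions for $m\leq n$.)

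\begin{definition}\label{def:Pn}
Let $0<r<(2d-1)^{-1/2}$ and $\phi(x)=r^{|x|}$. There are $2d(2d-1)^{m-1}$ words of length $m\geq1$, so $\phi\in\ell^2\F_d$. Let $P_n$ be the projection onto the finite dimensional space
\begin{equation*}
K_n=\{\phi h\ :\ h\colon\F_d\to\C\text{ is constant on each coset }xL_n\}\subseteq\ell^2\F_d,
\end{equation*}
where $\phi h$ is the pointwise product.
\end{definition}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
The projections $P_n$ increase strongly to $1$, and for all $n$ and $i$,
\begin{equation}\label{eq:main}
\|[\lambda_{a_i},P_n]\|\leq\frac{1-r^2}{1+r^2}.
\end{equation}
Consequently $\qd(\{\lambda_{a_1},\dots,\lambda_{a_d}\})=1-1/d$. In particular, the generators $a,b$ of $\F_2$ satisfy $\qd(\{\lambda_a,\lambda_b\})=1/2$.
\end{theorem}

\begin{proof}
The spaces $K_n$ increase because the subgroups $L_n$ decrease. For each $x\in\F_d$ the cosets $xL_n$ decrease to $\{x\}$, so the vectors $\phi1_{xL_n}\in K_n$ converge in norm to $r^{|x|}\delta_x$. Thus $\bigcup_nK_n$ is dense and $P_n\to1$ strongly.

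Let $s=a_i^{\pm1}$ and $\xi=\phi h\in K_n$. The function $\lambda_sh$ is again constant on left cosets of $L_n$, so
\begin{equation*}
\zeta=\frac{2r}{1+r^2}\,\phi\cdot(\lambda_sh)\in K_n.
\end{equation*}
For every $x$ the lengths $|x|$ and $|s^{-1}x|$ differ by $1$, so $\phi(x)=r^{\pm1}\phi(s^{-1}x)$ with a sign depending on $x$. Therefore
\begin{equation}\label{eq:pointwise}
(\lambda_s\xi-\zeta)(x)=\Big(1-\frac{2r\cdot r^{\pm1}}{1+r^2}\Big)(\lambda_s\xi)(x)=\pm\frac{1-r^2}{1+r^2}\,(\lambda_s\xi)(x).
\end{equation}
It follows that
\begin{equation*}
\|(1-P_n)\lambda_s\xi\|\leq\|\lambda_s\xi-\zeta\|=\frac{1-r^2}{1+r^2}\,\|\xi\|,
\end{equation*}
and \eqref{eq:corners} gives \eqref{eq:main}.

As $r^2$ increases to $1/(2d-1)$, the right side of \eqref{eq:main} decreases to $1-1/d$. So the modulus is at most $1-1/d$ by Lemma \ref{lem:sequence}. It is at least $1-1/d$ by Proposition \ref{prop:lower}.
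\end{proof}

\begin{remark}
The upper bound uses only residual finiteness and growth. Let $\Gamma$ be a residually finite group with finite generating set $S$ and growth rate $\omega=\lim_m|B_m|^{1/m}$, where lengths are taken with respect to $S\cup S^{-1}$. Then $r^{|x|}$ is square summable for $0<r<\omega^{-1/2}$. It may now happen that $|x|=|s^{-1}x|$, but the corresponding factor $1-2r/(1+r^2)$ lies between the two factors in \eqref{eq:pointwise}. The same proof therefore gives
\begin{equation*}
\qd(\{\lambda_s:s\in S\})\leq\frac{\omega-1}{\omega+1}.
\end{equation*}
\end{remark}

\appendix
\section{Eckhardt's projections}

This appendix is not used in the proof of Theorem \ref{thm:main} or of \eqref{eq:eckhardt}. It proves the remaining assertion of \cite[Theorem 2.10]{Eckhardt16}, with the error term $N^{-1/9}$ improved to $N^{-3/8}$.

\subsection{The construction}
We recall the projections from \cite[Section 2]{Eckhardt16}. Let $N$ and $R$ be positive integers with $R4^R\leq N^{1/4}$, and let $X$ be the set of words in $B_R\subseteq\F_2$ that do not begin with $a^{\pm1}$. The unit vectors
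\begin{equation*}
\eta_{k,x}=\sqrt{k/N}\,\delta_{a^{k-N}x}+\sqrt{1-k/N}\,\delta_{a^kx}\qquad(0\leq k<N,\ x\in X)
\end{equation*}
have disjoint supports. Let $P$ be the projection onto their span $K$. Let $\alpha$ be the automorphism of $\F_2$ that swaps $a$ and $b$, and let $U$ be the self-adjoint unitary $U\delta_x=\delta_{\alpha(x)}$. Put
\begin{equation*}
A=\frac{1+i}2,\qquad B=\frac{1-i}2,\qquad V=A+BU,\qquad Q=VPV^*.
\end{equation*}
Thus $V$ is the unitary that acts as $1$ on $\ker(U-1)$ and as $i$ on $\ker(U+1)$.

\subsection{The estimate}
The point is that $Q\lambda_aQ$ is close to $Q\lambda_aPQ$, and each passage between the ranges of $P$ and $Q$ shrinks a vector by a factor of at most $\sqrt2$.

\begin{proposition}
We have $\max\{\|[\lambda_a,Q]\|,\|[\lambda_b,Q]\|\}\leq\frac{\sqrt3}2+N^{-3/8}$.
\end{proposition}

\begin{proof}
We first record three inequalities. For a unit vector $v\in K$ the number $t=\la Uv,v\ra$ is real, so $|\la Vv,v\ra|^2=|A+Bt|^2=(1+t^2)/2\geq1/2$. Since $v$ is in the range of $P$ and $Vv$ is in the range of $Q$, this gives
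\begin{equation}\label{eq:angle}
\|PVv\|\geq\|v\|/\sqrt2\quad\text{and}\quad\|Qv\|\geq\|v\|/\sqrt2\qquad(v\in K).
\end{equation}

The formula for $\eta_{k,x}$ at $k=N$ gives $\eta_{N,x}=\delta_x=\eta_{0,x}$, so $T\eta_{k,x}=\eta_{k+1,x}$ defines a unitary on $K$. The vectors $(\lambda_a-T)\eta_{k,x}$, for $0\leq k<N$, are supported on the disjoint pairs $\{a^{k+1-N}x,a^{k+1}x\}$, and their entries have modulus at most $N^{-1/2}$. Using also $\lambda_a^{-1}-T^{-1}=\lambda_a^{-1}(T-\lambda_a)T^{-1}$ on $K$, we get
\begin{equation}\label{eq:shift}
\|\lambda_a^{\pm1}v-T^{\pm1}v\|\leq\sqrt{2/N}\,\|v\|\qquad(v\in K).
\end{equation}

Each $y\in B_R$ has the form $a^jx$ with $x\in X$ and $|j|\leq R$. Then $\delta_y$ has coefficient $\sqrt{1-|j|/N}$ in the vector $\eta_{k,x}$ with $k\equiv j\pmod N$. As $2R<N$, different $y$ give different pairs $(k,x)$. So the vectors $(1-P)\delta_y$ have disjoint supports and norms at most $\sqrt{R/N}$, whence
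\begin{equation}\label{eq:ball}
\|(1-P)w\|\leq\sqrt{R/N}\,\|w\|\qquad(w\in\ell^2B_R).
\end{equation}

Now let $Z=\{a^jx:j\in\Z,\ x\in X\}$, and let $Y$ be the set of words outside $B_R$ that begin with $b^{\pm1}$. The sets $Z$, $Y$, $aY$ and $a^{-1}Y$ are pairwise disjoint. Moreover $K\subseteq\ell^2Z$, $\alpha(B_R)=B_R\subseteq Z$ and $\alpha(Z\setminus B_R)\subseteq Y$. Take a unit vector $\xi=Vv$ in the range of $Q$, where $v\in K$, and put $w=v1_{B_R}$. Then $\xi=\xi_1+\xi_2$ with
\begin{equation*}
\xi_1=Av+BUw\in\ell^2Z,\qquad\xi_2=BU(v-w)\in\ell^2Y.
\end{equation*}
In particular the range of $Q$ lies in $\ell^2(Z\cup Y)$, so $Q\lambda_a^{\pm1}\xi_2=0$. Also $P\xi_2=0$, so $\xi_1-P\xi=B(1-P)Uw$, which has norm at most $\sqrt{R/N}$ by \eqref{eq:ball}. With $\ve=\sqrt{2/N}+\sqrt{R/N}$, inequalities \eqref{eq:shift} and \eqref{eq:angle} now give
\begin{equation*}
\|Q\lambda_a^{\pm1}\xi\|=\|Q\lambda_a^{\pm1}\xi_1\|\geq\|QT^{\pm1}P\xi\|-\ve\geq\frac{\|P\xi\|}{\sqrt2}-\ve\geq\frac12-\ve.
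\end{equation*}
Since $R+1\leq N^{1/4}$ and $N\geq256$, the Cauchy-Schwarz inequality shows that $\ve\leq\sqrt{3(R+1)/N}\leq\sqrt3\,N^{-3/8}<1/2$. Hence
\begin{equation*}
\|(1-Q)\lambda_a^{\pm1}\xi\|\leq\sqrt{\frac34+\ve}\leq\frac{\sqrt3}2+\frac{\ve}{\sqrt3}\leq\frac{\sqrt3}2+N^{-3/8},
\end{equation*}
and \eqref{eq:corners} gives the bound for $\lambda_a$.

Finally, let a bar denote entrywise complex conjugation in the basis $(\delta_x)$. The matrices of $P$, $U$ and $\lambda_a$ are real and $UV=B+AU=\overline V$, so $UQU=\overline Q$. Since $\lambda_b=U\lambda_aU$, we conclude that $\|[\lambda_b,Q]\|=\|[\lambda_a,\overline Q]\|=\|[\lambda_a,Q]\|$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Carrion13}
Jos\'e~R. Carri\'on, Marius Dadarlat, and Caleb Eckhardt.
\newblock On groups with quasidiagonal $C^*$-algebras.
\newblock {\em J. Funct. Anal.}, 265(1):135--152, 2013.

\bibitem{Eckhardt16}
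Caleb Eckhardt.
\newblock Free groups and quasidiagonality.
\newblock arXiv:1607.02170, 2016.

\bibitem{Haagerup79}
Uffe Haagerup.
\newblock An example of a nonnuclear $C^*$-algebra, which has the metric approximation property.
\newblock {\em Invent. Math.}, 50(3):279--293, 1978/79.

\bibitem{Hadwin87}
Don Hadwin.
\newblock Strongly quasidiagonal $C^*$-algebras.
\newblock {\em J. Operator Theory}, 18(1):3--18, 1987.
\newblock With an appendix by Jonathan Rosenberg.

\bibitem{Orfanos}
Stefanos Orfanos.
\newblock Quasidiagonality of crossed products.
\newblock arXiv:0710.3423, 2007.

\bibitem{Pimsner79}
M.~Pimsner, S.~Popa, and D.~Voiculescu.
\newblock Homogeneous $C^*$-extensions of $C(X)\otimes K(H)$. I.
\newblock {\em J. Operator Theory}, 1(1):55--108, 1979.

\end{thebibliography}

\end{document}
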